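\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\umod}{\operatorname{\underline{mod}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\operatorname{\underline{Hom}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\uGproj}{\operatorname{\underline{Gproj}}}
\newcommand{\Dsg}{D_{sg}}
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

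\title[Singularity categories from one simple module]{Singularity categories of Dynkin cluster-tilted algebras from one simple module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16G20, 16G50, 18G80}
\keywords{cluster-tilted algebra; singularity category; Nakayama algebra; zigzag path; Cartan matrix}

\begin{abstract}
We give a direct proof of the description, due to Chen, Geng and Lu, of the singularity categories of cluster-tilted algebras of Dynkin type. One argument covers types $A$, $D$ and $E$, with no mutations and no derived equivalence classification. Their criterion in type $E$ follows from formulas for the Cartan determinant and the trace of the asymmetry matrix.
\end{abstract}

\maketitle

\section{Introduction}

Cluster categories were constructed in \cite{BMRRT} as a model for cluster algebras. The endomorphism algebras of their cluster tilting objects are the cluster-tilted algebras of \cite{BMR1}. In Dynkin type such an algebra is representation-finite, and its relations can be read from the chordless cycles of its quiver \cite{BMR2,CCS}. By Keller and Reiten \cite{KR}, it is Gorenstein and its singularity category is $3$-Calabi--Yau.

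Chen, Geng and Lu \cite{CGL} identified this singularity category with the stable category of a product of selfinjective Nakayama algebras. They gave the factors explicitly in type $D$ and in type $A$, where the result is due to Kalck \cite{Ka}. In type $E$ they showed that the Cartan determinant and the trace of the asymmetry matrix form a complete invariant. Their proof goes type by type. It uses the tables of good mutations of Bastian, Holm and Ladkani \cite{BHL2}, and in type $E$ it inspects the $35$ derived equivalence classes found with a computer in \cite{BHL1}.

Garcia Elsener and Schiffler \cite{GS} later treated type $D$ geometrically, and Lu \cite{Lu1} extended the mutation method to simple polygon-tree algebras. The work closest to ours is that of Schiffler and Serhiyenko \cite{SS1,SS2} on dimer tree algebras. They read an integer $N$ from the zigzag paths of the quiver and prove that the singularity category is the $2$-cluster category of type $A_{N-2}$. Together with Lu's gluing theorem \cite{Lu2}, this gives a description valid in every Dynkin type. The proof in \cite{SS2} reduces the quiver to one cycle by a chain of mutations and of additions and deletions of vertices. It also covers many algebras that we do not consider.

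In this paper we split the quiver at its cut vertices, and after that we never change it. On each remaining piece with a cycle, the zigzag paths compute the self-extensions of one simple module, see Proposition \ref{prop:ext}. Iterated extensions of the even shifts of this module form a bimodule, and tensoring with it is the required equivalence, see Proposition \ref{prop:block} and Theorem \ref{thm:main}. Types $A$ and $D$ follow by counting, see Corollary \ref{cor:A} and Theorem \ref{thm:D}. For the criterion in type $E$ we only need to know that the quiver has at most eight vertices, see Theorem \ref{thm:E}. The integer $N$ is that of \cite{SS1} and the splitting step is Lu's; our contribution is the direct proof. The results we rely on are stated in Section 2, apart from the shapes of the quivers of types $A$ and $D$, which are recalled in Section 4.

\section{Preliminaries}

The field $K$ is algebraically closed (but see Remark \ref{rem:field}), and quivers are connected. We write $|Q|$ for the number of vertices of $Q$. Modules are finite dimensional, and are left modules unless stated otherwise. Paths are composed from left to right, so right modules over $\Lambda=KQ/I$ are representations of $Q$. We put $P_i=\Lambda e_i$ and $L_i=P_i/\rad P_i$.

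For $N\geq3$, let $S_N$ be the path algebra of an oriented $N$-cycle modulo all paths of length $N-1$. It is a selfinjective Nakayama algebra. Number its simple modules $T_i$, $i\in\Z/N$, so that the projective cover of $T_i$ has composition factors $T_i,T_{i+1},\dots,T_{i+N-2}$ from the top down. Then $T_i[2]\cong T_{i+1}$ in $\umod S_N$. Hence $\umod S_N$ is generated by one simple module and has Grothendieck group $\Z/(N-1)$. It has $N(N-2)$ indecomposable objects.

\subsection{Singularity categories}
Put $\Dsg(\Lambda)=D^b(\mod\Lambda)/K^b(\operatorname{proj}\Lambda)$, and write $\uHom$ for its morphism spaces. Two algebras are \emph{singularity equivalent} if these categories are triangle equivalent. Over a Gorenstein algebra, $M$ is \emph{Gorenstein projective} if $\Ext^{n}(M,\Lambda)=0$ for all $n>0$, and the stable category $\uGproj(\Lambda)$ of such modules is triangle equivalent to $\Dsg(\Lambda)$ \cite{Bu,Ha}. In particular $\Dsg(S_N)\simeq\umod S_N$.

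\begin{theorem}[\cite{KR,Bu}]\label{thm:KR}
Let $\Lambda$ be a cluster-tilted algebra.

(a) $\Lambda$ has injective dimension at most one on both sides. Consequently the map $\Ext^n(M,M')\to\uHom(M,M'[n])$ is bijective for $n\geq2$. If $M$ is Gorenstein projective, it is also bijective for $n=1$ and surjective for $n=0$.

(b) For $X,Y\in\Dsg(\Lambda)$, the spaces $\uHom(X,Y)$ and $\uHom(Y,X[3])$ are dual.
\end{theorem}

The next lemma is a special case of the gluing theorem of \cite{Lu2}. We include the argument, which is short in this case.

\begin{lemma}\label{lem:glue}
Let $Q$ be the union of quivers $Q_1,Q_2$ meeting in one vertex $v$. Let $\Lambda_k=KQ_k/I_k$ be finite dimensional with $e_v\Lambda_ke_v=K$, and let $\Lambda=KQ/(I_1,I_2)$. Then $\Dsg(\Lambda)\simeq\Dsg(\Lambda_1)\times\Dsg(\Lambda_2)$.
\end{lemma}

\begin{proof}
Let $\varepsilon_k$ be the sum of the vertex idempotents of $Q_k$. A path visiting $v$ twice is zero, so $\varepsilon_k\Lambda\varepsilon_k=\Lambda_k$ and $\varepsilon_l\Lambda\varepsilon_k=\Lambda_le_v\otimes_Ke_v\Lambda_k$ for $l\neq k$. Thus $J_k=\Lambda\varepsilon_k\otimes_{\Lambda_k}-$ satisfies
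\[\varepsilon_kJ_kM=M,\qquad \varepsilon_lJ_kM=\Lambda_le_v\otimes_Ke_vM.\]
So the functors $J_k$ and $\varepsilon_k(-)$ are exact and preserve projectives, and $\varepsilon_lJ_k$ takes projective values. For a $\Lambda$-module $M$ the natural sequence
\[0\to\Lambda e_v\otimes_Ke_vM\to J_1\varepsilon_1M\oplus J_2\varepsilon_2M\to M\to0\]
is exact, since applying either $\varepsilon_k$ makes it split exact. Its first term is projective. Hence $(\varepsilon_1,\varepsilon_2)$ and $J_1\oplus J_2$ induce inverse equivalences.
\end{proof}

\subsection{Cluster-tilted algebras of Dynkin type}
From now on $\Lambda=KQ/I$ is cluster-tilted of Dynkin type. The \emph{complement} of an arrow $u\to v$ in an oriented cycle is the remaining path from $v$ to $u$.

\begin{theorem}[\cite{BMR2}]\label{thm:BMR}
The algebra $\Lambda$ is representation-finite, and $\dim e_i\Lambda e_j\leq1$ for all $i,j$. The underlying graph of $Q$ is simple, its chordless cycles are oriented, and each arrow lies on at most two of them. One can take $I$ to be generated by the following minimal relations:
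\begin{itemize}
\item $q=0$, if $q$ is the complement of an arrow on exactly one chordless cycle;
\item $q=q'$, if $q,q'$ are the complements of an arrow on two chordless cycles.
\end{itemize}
In the second case $q\neq0$ in $\Lambda$. A connected full subquiver of $Q$, with relations given by the same rule, is again cluster-tilted of Dynkin type.
\end{theorem}

\begin{theorem}[\cite{Gu}; {\cite[Theorem 1]{Sp}}]
A $2$-connected simple graph admitting an orientation in which all chordless cycles are oriented is obtained from a cycle by repeatedly gluing a new cycle along one edge.
\end{theorem}

Splitting $Q$ at its cut vertices gives its \emph{blocks}, and $\sum_B(|B|-1)=|Q|-1$. A block is a single arrow or is $2$-connected; in the second case we call it \emph{cyclic}. By the two theorems, a cyclic block is a polygon dissected by non-crossing diagonals into oriented \emph{faces}, which are its chordless cycles. We call the sides of the polygon \emph{boundary arrows} and the diagonals \emph{inner arrows}.

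\begin{lemma}\label{lem:rad}
The dimension of $\End(\rad P_i)$ is the number of blocks containing an arrow that ends at $i$.
\end{lemma}

\begin{proof}
The module $\rad P_i$ is multiplicity-free. So the dimension is the number of components of the graph formed by its support and the arrows acting nontrivially. Every component contains the source of an arrow ending at $i$. If two such sources lie in one component, the two arrows lie on a cycle of the underlying graph, hence in one block.

Conversely, in a cyclic block the arrows around $i$ alternate in direction. Two consecutive incoming arrows are separated by an inner arrow $i\to l$. Its two complements are nonzero, and they connect the two sources through $l$.
\end{proof}

The next lemma is a familiar property of $\tau$-rigid modules, compare \cite{AIR}.

\begin{lemma}\label{lem:rigid}
Let $X\in\Dsg(\Lambda)$ be indecomposable and let $L$ be a simple module. Then $\uHom(X,L[n])$ cannot be nonzero for two consecutive integers $n$.
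\end{lemma}

\begin{proof}
Suppose it is. After shifting, we may take the integers to be $0,1$ and $X$ to be an indecomposable Gorenstein projective module. Then $\Hom(X,L)\neq0$ and $\Ext^1(X,L)\neq0$. So $L$ is a quotient of $X$ and, by the Auslander--Reiten formula, a submodule of $\tau X$. Thus $\Hom(X,\tau X)\neq0$. But $\mod\Lambda$ is an ideal quotient of the cluster category $\mathcal C$, compatibly with $\tau$ \cite{BMR1}, and in Dynkin type every indecomposable object satisfies $\Hom_{\mathcal C}(X,\tau X)=\Ext^1_{\mathcal C}(X,X)=0$ \cite{BMRRT}.
\end{proof}

\begin{remark}\label{rem:field}
We use that $K$ is algebraically closed only to quote Theorem \ref{thm:BMR}, and that theorem holds for quivers of type $A$, $D$, $E$ over any field. Indeed, $\Lambda\otimes_K\overline K$ is cluster-tilted. So $\dim e_i\Lambda e_j\leq1$, and the relations hold in $\Lambda$ with $q=\lambda q'$, $\lambda\in K^\times$. Rescaling one new arrow in each successive face removes the scalars, and a dimension count shows that there are no further relations.
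\end{remark}

\section{Cyclic blocks}

Until Theorem \ref{thm:main} we assume that $Q$ is a single cyclic block. The following paths and weights are the cocycle paths and coweights of \cite{SS1,SS2}.

\begin{definition}
Let $\alpha=\alpha_1$ be a boundary arrow and $F_1$ its face. Let $\alpha_{k+1}$ be the arrow preceding $\alpha_k$ in $F_k$. If $\alpha_{k+1}$ is inner, let $F_{k+1}$ be its other face and continue. Since the dual graph of the dissection is a tree, we reach a boundary arrow $\alpha_\ell$, which we denote by $\alpha'$. The path
\[v_0\xleftarrow{\ \alpha_1\ }v_1\xleftarrow{\ \alpha_2\ }v_2\longleftarrow\cdots\xleftarrow{\ \alpha_\ell\ }v_\ell\]
is the \emph{zigzag} of $\alpha$. Put $w(\alpha)=2$ if $\ell$ is even and $w(\alpha)=1$ if $\ell$ is odd, and let
\[N=N(Q)=\tfrac12\sum_{\alpha\text{ boundary}}w(\alpha).\]
\end{definition}

Give a boundary arrow the sign $+$ or $-$ according as its face is oriented clockwise or anticlockwise.

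\begin{lemma}\label{lem:N}
The map $\alpha\mapsto\alpha'$ permutes the boundary arrows in a single cycle. If the sign changes $2s$ times along this cycle, then $N=|Q|-s$. Moreover $N\geq3$.
\end{lemma}

\begin{proof}
The first claim is clear for one face. Gluing a new face $\gamma a_1\cdots a_r$ along a boundary arrow $\gamma$ replaces $\gamma$ in the cycle by $a_r,\dots,a_1$, so the claim follows by induction. Adjacent faces have opposite orientations, so $w(\alpha)=1$ exactly when $\alpha$ and $\alpha'$ have different signs. This gives $N=|Q|-s$. Finally, a dissected polygon has at least two vertices of degree two, and each is the middle of a zigzag of length two. So $2N\geq|Q|+2\geq5$.
\end{proof}

Fix a vertex $j$ and view $V=e_j\Lambda$ as a representation of $Q$. Call an arrow \emph{cut} if exactly one of its ends lies in the support of $V$.

\begin{lemma}\label{lem:proj}
(a) The restriction of $V$ to each face is zero or uniserial.

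(b) The set of cut arrows is a disjoint union of zigzags. On each of these zigzags, $V_{v_k}\neq0$ if and only if $k$ is even.
\end{lemma}

\begin{proof}
Order the faces so that the first contains $j$ and each later one is glued to the earlier ones along one arrow. We construct $V$ face by face, starting from $V_j=K$. Let the new face consist of the old arrow $\gamma:u\to v$ and the new path
\[v=c_0\xrightarrow{\ a_1\ }c_1\longrightarrow\cdots\xrightarrow{\ a_r\ }c_r=u,\]
and let $q$ be the complement of $\gamma$ in its old face. By (a) for that face, $\gamma q$ and $q\gamma$ act as zero. For the first face take $u=v=j$, $\gamma=e_j$ and $q=0$.

Put $V_{c_i}=V_v$ for $0<i<r$, except that $V_{c_{r-1}}=V_v/V_u\gamma$ if $a_r$ is a boundary arrow. Let $a_1,\dots,a_{r-1}$ act by the canonical surjections, and $a_r$ by the map induced by $q$. Then $a_1\cdots a_r$ acts as $q$. The complement of a boundary arrow $a_i$ acts as zero: for $i<r$ it contains $a_r\gamma$, and for $i=r$ we took the quotient. So at the end we have a right $\Lambda$-module.

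For any right $\Lambda$-module $W$, a morphism $\phi:V\to W$ given on the old part extends uniquely over the new face, by $\phi_{c_i}(y)=\phi_v(y)a_1\cdots a_i$. Thus $\Hom(V,W)=W_j$, and the module constructed is indeed $e_j\Lambda$.

The possible steps are as follows.
\[
\begin{array}{l|l|l}
\text{situation}&\text{support on the new face}&\text{new cut arrows}\\ \hline
V_u=V_v=0&\text{empty}&\text{none}\\
V_u\neq0=V_v&u\text{ only}&a_r\\
V_u=0\neq V_v&\text{all but }u&a_r\\
V_u\gamma\neq0,\ a_r\text{ boundary}&\text{all but }c_{r-1}&a_r,\ a_{r-1}\\
\text{otherwise}&\text{all}&\text{none}
\end{array}
\]
In the last row exactly one of $\gamma,q$ acts as zero, hence exactly one of $\gamma,a_r$. So (a) holds in every row. The fourth row starts the zigzag of $a_r$, whose vertex $v_0=u$ lies in the support. The second and third rows are the cases where $\gamma$ is cut, and they add the next arrow to the zigzag that has reached $\gamma$. This proves (b).
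\end{proof}

For an arrow $\alpha:u\to v$, let $P^\bullet_\alpha$ be the complex $P_u\to P_v$ in degrees $-1,0$, given by right multiplication by $\alpha$. Write $\Ker\alpha$ and $\Coker\alpha$ for its cohomology modules.

\begin{lemma}\label{lem:triangle}
There are modules $Y_\alpha$, indexed by the boundary arrows, and triangles in $D^b(\mod\Lambda)$
\[P^\bullet_{\alpha'}\to Y_{\alpha'}\to Y_\alpha[w(\alpha)]\to P^\bullet_{\alpha'}[1].\]
If $w(\alpha)=2$, then $Y_{\alpha'}\cong\Coker\alpha'$.
\end{lemma}

\begin{proof}
On the zigzag of $\alpha$, write the face $F_k$ as $\alpha_{k+1}\alpha_kp_k$, where $p_k$ is a path from $v_{k-1}$ to $v_{k+1}$. The relations belonging to $\alpha_1,\dots,\alpha_\ell$ are
\[p_1\alpha_2=0,\qquad\alpha_{k-1}p_{k-1}=p_k\alpha_{k+1}\quad(1<k<\ell),\qquad\alpha_{\ell-1}p_{\ell-1}=0.\]
Let $p=p_1p_3p_5\cdots$ be the product over the odd $k<\ell$. The relations give $\alpha p=0=p\alpha'$ if $\ell$ is even, and $\alpha p=p_2p_4\cdots p_{\ell-1}\alpha'$ if $\ell$ is odd. So right multiplication by $p$ maps $\Coker\alpha$ to $\Ker\alpha'$ in the even case, and to $\Coker\alpha'$ in the odd case. Put $H_\alpha=\Ker\alpha\oplus\Coker\alpha$, and extend this map by zero on $\Ker\alpha$ to $f_\alpha:H_\alpha\to H_{\alpha'}$.

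We claim that the cyclic sequence of the maps $f_\alpha$ is exact. We check this after multiplying by $e_j$, which turns $P^\bullet_\alpha$ into the action of $\alpha$ on $V=e_j\Lambda$. A boundary arrow with both ends in the support acts bijectively by Lemma \ref{lem:proj}(a), since its complement is zero. So $e_jH_\alpha$ has dimension one if $\alpha$ is cut, and is zero otherwise. By Lemma \ref{lem:proj}(b), the cut boundary arrows form disjoint pairs $(\alpha,\alpha')$. It suffices to show that $e_jf_\alpha\neq0$ and $e_jf_{\alpha'}=0$ for each pair.

For odd $k<\ell$, the support contains $v_{k-1}$ and $v_{k+1}$ but not $v_k$, so $p_k$ acts bijectively by Lemma \ref{lem:proj}(a). Hence $e_jf_\alpha\neq0$. If $\ell$ is even, then $e_jH_{\alpha'}=e_j\Ker\alpha'$, on which $f_{\alpha'}$ vanishes. If $\ell$ is odd, the path defining $f_{\alpha'}$ begins with $\alpha_{\ell-1}$, whose target $v_{\ell-2}$ is outside the support. This proves the claim.

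Put $Y_\alpha=\Im f_\alpha=\Ker f_{\alpha'}$, which contains $\Ker\alpha'$. If $\ell$ is even, we get $Y_\alpha=\Ker\alpha'$ and $Y_{\alpha'}\cong\Coker\alpha'$, and the triangle is the truncation triangle of $P^\bullet_{\alpha'}$. If $\ell$ is odd, then $Y_\alpha\subseteq\Coker\alpha'$, so $\Ker\alpha'=0$. The triangle then comes from the exact sequence $0\to Y_\alpha\to\Coker\alpha'\to Y_{\alpha'}\to0$.
\end{proof}

\begin{proposition}\label{prop:ext}
Let $L=L_c$, where $c$ is a vertex of degree two. Then $L[2N]\cong L$ in $\Dsg(\Lambda)$, and
\[\uHom(L,L[n])\cong\begin{cases}K&\text{if }n\equiv0\text{ or }3\pmod{2N},\\0&\text{otherwise.}\end{cases}\]
\end{proposition}

\begin{proof}
Let $\alpha$ be the arrow starting at $c$. Then $\alpha'$ is the arrow ending at $c$ and $w(\alpha)=2$, so $Y_{\alpha'}\cong\Coker\alpha'=L$. Compose the middle maps of Lemma \ref{lem:triangle} once around the cycle of Lemma \ref{lem:N}. By the octahedral axiom we get a triangle
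\[Z\to L\to L[2N]\to Z[1]\]
in $D^b(\mod\Lambda)$, where $Z$ is an iterated extension of $P^\bullet_{\alpha'}$, of $P^\bullet_\alpha[2]$, and of shifts of the complexes of the other boundary arrows. As $Z$ is perfect, $L\cong L[2N]$ in $\Dsg(\Lambda)$.

In these complexes $P_c$ occurs exactly twice, in degrees $0$ and $-3$. So $\Hom(Z,L[n])$ is $K$ for $n=0,3$ and zero otherwise. Since $2N\geq6$, the long exact sequence of the triangle gives
\[\Ext^n(L,L)\cong\begin{cases}\Hom(Z,L[n])&\text{if }0\leq n<2N,\\ \Ext^{n-2N}(L,L)&\text{if }n\geq2N.\end{cases}\]
The result follows from Theorem \ref{thm:KR}(a) and periodicity.
\end{proof}

We now recover the whole category from $L$. Step 1 below is the usual lifting procedure of noncommutative deformation theory \cite{Lau}, and Step 4 uses a splitting argument known from \cite{Br}.

\begin{proposition}\label{prop:block}
There is a triangle equivalence $\umod S_N\simeq\Dsg(\Lambda)$.
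\end{proposition}

\begin{proof}
For $i\in\Z/N$ choose a Gorenstein projective module $X_i$ isomorphic to $L[2i]$ in $\Dsg(\Lambda)$. By Proposition \ref{prop:ext}, the spaces
\begin{equation}\label{eq:X}
\uHom(X_i,X_k),\qquad\Ext^1(X_i,X_k),\qquad\Ext^2(X_i,X_k)
\end{equation}
are one-dimensional for $k=i$, $k=i+1$ and $k=i-1$ respectively, and zero otherwise.

\smallskip
\emph{Step 1: iterated extensions.} Put $U_i^0=0$ and $U_i^1=X_i$. For $1\leq l\leq N-1$ we construct modules $U_i^l$, epimorphisms $\pi:U_i^l\to U_i^{l-1}$ with kernel $X_{i+l-1}$, and exact sequences
\[\xi_i^l:\qquad0\to U_{i+1}^{l-1}\xrightarrow{\ \iota\ }U_i^l\xrightarrow{\ \pi^{l-1}\ }X_i\to0,\]
such that $\pi\iota=\iota\pi$. Let $\xi_i^2$ be a nonsplit extension of $X_i$ by $X_{i+1}$. For $2\leq l\leq N-2$ we have $\Ext^2(X_i,X_{i+l})=0$, so
\[\pi_*:\Ext^1(X_i,U_{i+1}^l)\to\Ext^1(X_i,U_{i+1}^{l-1})\]
is surjective. Let $\xi_i^{l+1}$ be a preimage of $\xi_i^l$. The pushout diagram provides the next map $\pi$, with the required properties. All $U_i^l$ are Gorenstein projective.

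\smallskip
\emph{Step 2: the module $U_i=U_i^{N-1}$ is projective.} Write $h^n(M)=\uHom(M,L[n])$ for $n\in\Z/2N$. We show by induction that, for $1\leq l\leq N-2$, the space $h^n(U_i^l)$ is $K$ for $n=2i$ and $n=2i+2l+1$, and zero otherwise. The case $l=1$ is Proposition \ref{prop:ext}. For $2\leq l\leq N-1$ consider the long exact sequence of $\xi_i^l$,
\[\cdots\to h^n(X_i)\to h^n(U_i^l)\to h^n(U_{i+1}^{l-1})\xrightarrow{\ \delta^n\ }h^{n+1}(X_i)\to\cdots.\]
Here $X_i$ contributes in degrees $2i$ and $2i+3$, and $U_{i+1}^{l-1}$ in degrees $2i+2$ and $2i+2l+1$. The map $\delta^{2i+2}$ is bijective, since it sends $\pi^{l-2}:U_{i+1}^{l-1}\to X_{i+1}$ to the class of $\xi_i^2$. If $l\leq N-2$, the target of $\delta^{2i+2l+1}$ is zero, which completes the induction.

For $l=N-1$, what remains is one map $\delta^{2i-1}:K\to K$. Its kernel is $h^{2i-1}(U_i)$, its cokernel is $h^{2i}(U_i)$, and all other $h^n(U_i)$ vanish. Since $U_i$ is filtered by $X_i,\dots,X_{i+N-2}$, we obtain
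\[\dim\uHom(U_i,U_i)\leq\dim h^{2i}(U_i)=\dim h^{2i-1}(U_i)\leq1.\]
If $U_i$ were nonzero in $\Dsg(\Lambda)$, all three dimensions would be one, contradicting Lemma \ref{lem:rigid}. So $U_i$ is projective.

\smallskip
\emph{Step 3: a fully faithful functor.} Let $U=\bigoplus_iU_i$. The maps $\iota\pi:U_{i+1}\to U_i$ form an endomorphism $x$ of $U$, with $x^{N-1}=\iota^{N-1}\pi^{N-1}=0$ and $\Coker x=\bigoplus_iX_i$. They make $U$ a $\Lambda$-$S_N$-bimodule. As $\dim U=(N-1)\dim\Coker x$, the $S_N$-module $U$ has the same dimension as its projective cover, so it is projective.

Thus $G=U\otimes_{S_N}-$ is exact, and by Step 2 it preserves projectives. It induces a triangle functor $G:\Dsg(S_N)\to\Dsg(\Lambda)$. It sends $T_i$ to $X_i$, and the uniserial module of length two with top $T_i$ to the nonsplit extension $U_i^2$. By \eqref{eq:X}, it is bijective on $\uHom(T_i,T_k[n])$ for $n=0,1$ and all $i,k$. Since $T_k[2]\cong T_{k+1}$, this holds for all $n$. The $T_i$ generate $\Dsg(S_N)$, so $G$ is fully faithful.

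\smallskip
\emph{Step 4: density.} Let $\mathcal X$ be the essential image of $G$. The right adjoint $G'=\Hom_\Lambda(U,-)$ is exact and preserves injectives. Both algebras are Gorenstein, so $G'$ preserves perfect complexes and the adjunction passes to the singularity categories. For $Y\in\Dsg(\Lambda)$, the cone $Y'$ of $GG'Y\to Y$ satisfies $\uHom(\mathcal X,Y')=0$. By Theorem \ref{thm:KR}(b) also $\uHom(Y',\mathcal X)=0$, so $Y\cong GG'Y\oplus Y'$. Hence an indecomposable object either lies in $\mathcal X$ or is orthogonal to $\mathcal X$ on both sides.

Each $L_i\cong(\rad P_i)[1]$ is indecomposable or zero in $\Dsg(\Lambda)$, because $\rad P_i$ is Gorenstein projective and, by Lemma \ref{lem:rad}, indecomposable. For a boundary arrow $u\to v$, its minimal relation gives $\uHom(L_u,L_v[2])=\Ext^2(L_u,L_v)\neq0$. So $L_u\in\mathcal X$ if and only if $L_v\in\mathcal X$. Going around the polygon from $L_c\in\mathcal X$, we find that $\mathcal X$ contains all simple modules. Therefore $\mathcal X=\Dsg(\Lambda)$.
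\end{proof}

We now drop the assumption that $Q$ is a single block.

\begin{theorem}\label{thm:main}
Let $\Lambda$ be a cluster-tilted algebra of Dynkin type, and let $B_1,\dots,B_b$ be the cyclic blocks of its quiver. There are triangle equivalences
\[\uGproj(\Lambda)\simeq\Dsg(\Lambda)\simeq\prod_{k=1}^b\umod S_{N(B_k)}.\]
Two such algebras are singularity equivalent if and only if they have the same multiset $\{N(B_1),\dots,N(B_b)\}$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:glue}, $\Dsg(\Lambda)$ is the product of the singularity categories of the blocks. A single arrow contributes zero, and Proposition \ref{prop:block} treats the other blocks. Each factor $\umod S_N$ is generated by one indecomposable object, so it is not a product of two nonzero triangulated categories. Hence $\Dsg(\Lambda)$ determines the factors. Each factor determines $N$ through its number $N(N-2)$ of indecomposable objects.
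\end{proof}

\section{Application: cluster-tilted algebras of types A and D}

In type $A$ every cyclic block is an oriented triangle \cite{BV}, and a triangle has $N=3$. Write $t(Q)$ for the number of triangles of such a quiver. Theorem \ref{thm:main} gives the following.

\begin{corollary}[\cite{Ka,CGL}]\label{cor:A}
If $\Lambda=KQ/I$ is cluster-tilted of type $A$, then $\Dsg(\Lambda)\simeq(\umod S_3)^{t(Q)}$.
\end{corollary}

For $m\geq3$ and a subset $R\subseteq\Z/m$, let $Q(m,R)$ be the oriented cycle on $\Z/m$ with an extra path $i+1\to c_i\to i$ for each $i\in R$. Let $d_Q$ be the number of $i\in R$ with $i+1\in R$.

By Vatne \cite{V}, the quiver of a cluster-tilted algebra of type $D$ is obtained from one of the following skeleta by attaching quivers $Q_1,\dots,Q_r$ of type $A$, each at a single vertex.
\begin{itemize}
\item Type I: a tree with three vertices.
\item Type II: two oriented triangles with a common arrow.
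\item Type III: an oriented $4$-cycle.
\item Type IV: a quiver $Q(m,R)$.
\end{itemize}

\begin{theorem}[\cite{CGL}]\label{thm:D}
Let $\Lambda$ be cluster-tilted of type $D$, and put $t=t(Q_1)+\dots+t(Q_r)$. Then
\[\Dsg(\Lambda)\simeq\begin{cases}
(\umod S_3)^t&\text{in Type I},\\
(\umod S_3)^{t+1}&\text{in Type II},\\
(\umod S_3)^t\times\umod S_4&\text{in Type III},\\
(\umod S_3)^t\times\umod S_{m+d_Q}&\text{in Type IV}.
\end{cases}\]
\end{theorem}

\begin{proof}
The cyclic blocks are the $t$ triangles and, except in Type I, the skeleton. We compute $N$ for the skeleton by Lemma \ref{lem:N}. In Type II the cyclic sequence of signs is $(+,+,-,-)$, so $N=3$. In Type III the sign is constant, so $N=4$.

In Type IV start with the central cycle, whose $m$ signs we take to be $+$. Each $i\in R$ replaces one sign $+$ by two signs $-$. The resulting sequence changes sign $2(|R|-d_Q)$ times, so $N=(m+|R|)-(|R|-d_Q)=m+d_Q$.
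\end{proof}

\section{Cluster-tilted algebras of type E}

Let $C=C_\Lambda=(\dim e_i\Lambda e_j)_{i,j}$ be the Cartan matrix. When it is invertible, its \emph{asymmetry matrix} is $CC^{-T}$. Replacing $C$ by $C^T$ does not change the trace of this matrix.

The determinant below was computed in \cite{BV,BHL2} for types $A$ and $D$. The link between the trace and the number of factors was observed in \cite{CGL} from the tables for type $E$. Ladkani \cite{La} has a parallel result, in which $\det C$ and the first Hochschild cohomology group determine all Hochschild cohomology groups.

\begin{proposition}\label{prop:cartan}
With the notation of Theorem \ref{thm:main},
\[\det C=\prod_{k=1}^b\bigl(N(B_k)-1\bigr),\qquad\tr(CC^{-T})=1-b.\]
\end{proposition}

\begin{proof}
The Grothendieck group of $\Dsg(\Lambda)$ is the cokernel of $C$. So Theorem \ref{thm:main} gives the first formula up to sign.

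For the sign we use a graded Cartan matrix, as in \cite{W}. Working face by face, give the arrows positive rational degrees so that every face has degree one, and then clear denominators. The relations are homogeneous. The graded Cartan matrix $C(z)$ has polynomial entries, with $C(0)=1$ and $C(1)=C$. Its formal inverse is $\sum_n(-1)^nM_n(z)$, where $M_n(z)$ counts by degree the generators of the $n$th terms of the minimal projective resolutions of the simple modules. These generators have degree at least $n$. Their number is bounded independently of $n$, because syzygies are Gorenstein projective and $\Omega$ permutes the finitely many indecomposable nonprojective Gorenstein projective modules. So the series converges for $0\leq z<1$, and $\det C(z)$ has no zero there. Hence $\det C\geq0$.

For the trace, recall that $P_j$ has injective dimension at most one. So when $[P_j]$ is written in terms of the indecomposable injectives, the injective hull of $L_i$ has coefficient $\dim\Hom(L_i,P_j)-\dim\Ext^1(L_i,P_j)$. These coefficients form the matrix $C^{-T}C$. The module $P_i$ is multiplicity-free, so $\End(P_i)=K$ and $\Hom(\rad P_i,P_i)=\End(\rad P_i)$. Applying $\Hom(-,P_i)$ to $0\to\rad P_i\to P_i\to L_i\to0$ now gives
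\[\tr(CC^{-T})=\sum_i\bigl(1-\dim\End(\rad P_i)\bigr).\]
By Lemma \ref{lem:rad}, a block $B$ contributes $|B|$ to $\sum_i\dim\End(\rad P_i)$ if it is cyclic, and $|B|-1$ if it is a single arrow. This sum is therefore $|Q|-1+b$, and the trace is $1-b$.
\end{proof}

\begin{theorem}[\cite{CGL}]\label{thm:E}
Let $\Lambda$ and $\Lambda'$ be cluster-tilted algebras, each of type $E_6$, $E_7$ or $E_8$. They are singularity equivalent if and only if
\[\det C_\Lambda=\det C_{\Lambda'}\quad\text{and}\quad\tr(C_\Lambda C_\Lambda^{-T})=\tr(C_{\Lambda'}C_{\Lambda'}^{-T}).\]
\end{theorem}

\begin{proof}
Put $n_k=N(B_k)-1$. By Theorem \ref{thm:main} and Proposition \ref{prop:cartan}, it suffices to show that $b$ and the product $n_1\cdots n_b$ determine the multiset $\{n_1,\dots,n_b\}$. Lemma \ref{lem:N} gives $2\leq n_k\leq|B_k|-1$, so
\[n_1+\dots+n_b\leq|Q|-1\leq7.\]
Thus $b\leq3$, and the case $b\leq1$ is clear. For $b=2$ the possible products are
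\[2\cdot2,\quad2\cdot3,\quad2\cdot4,\quad3\cdot3,\quad2\cdot5,\quad3\cdot4,\]
which are distinct. For $b=3$ they are $2\cdot2\cdot2$ and $2\cdot2\cdot3$.
\end{proof}

\begin{remark}
The proof also returns the factors from the two invariants. In the tables of \cite{CGL}, the algebras are labelled by the polynomial $\det C\cdot\det(x-CC^{-T})$, whose two leading coefficients give these invariants. Every entry of those tables is recovered as follows.
\[
\begin{array}{c|c|c}
\tr(CC^{-T})&\det C&\Dsg(\Lambda)\\ \hline
1&1&0\\
0&d=2,3,4,5,6&\umod S_{d+1}\\
-1&d=4,6,8&\umod S_3\times\umod S_{d/2+1}\\
-2&8&(\umod S_3)^3
\end{array}
\]
The list of pairs that occur is taken from \cite{BHL1}, and is not used in any proof above. For non-hereditary algebras, the number tabulated as $\chi_A$ in \cite{CGL} is $-\tr(CC^{-T})$, so their count of $\chi_A+1$ components agrees with Proposition \ref{prop:cartan}.

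One can also compute from the quiver. The algebra $A_{104}$ of type $E_7$, which \cite{CGL} treats by passing to type $E_8$, is a triangle with a square and two triangles glued along its three sides. Its seven boundary arrows have the same sign, so its singularity category is $\umod S_7$.
\end{remark}

\begin{thebibliography}{BMRRT}

\bibitem[AIR]{AIR} T. Adachi, O. Iyama and I. Reiten, \emph{$\tau$-tilting theory}, Compos. Math. 150 (2014), 415--452.

\bibitem[BHL1]{BHL1} J. Bastian, T. Holm and S. Ladkani, \emph{Derived equivalence classification of the cluster-tilted algebras of Dynkin type $E$}, Algebr. Represent. Theory 16 (2013), 527--551.

\bibitem[BHL2]{BHL2} J. Bastian, T. Holm and S. Ladkani, \emph{Towards derived equivalence classification of the cluster-tilted algebras of Dynkin type $D$}, J. Algebra 410 (2014), 277--332.

\bibitem[Br]{Br} T. Bridgeland, \emph{Equivalences of triangulated categories and Fourier--Mukai transforms}, Bull. London Math. Soc. 31 (1999), 25--34.

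\bibitem[BMRRT]{BMRRT} A. B. Buan, R. Marsh, M. Reineke, I. Reiten and G. Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. 204 (2006), 572--618.

\bibitem[BMR1]{BMR1} A. B. Buan, R. Marsh and I. Reiten, \emph{Cluster-tilted algebras}, Trans. Amer. Math. Soc. 359 (2007), 323--332.

\bibitem[BMR2]{BMR2} A. B. Buan, R. Marsh and I. Reiten, \emph{Cluster-tilted algebras of finite representation type}, J. Algebra 306 (2006), 412--431.

\bibitem[BV]{BV} A. B. Buan and D. F. Vatne, \emph{Derived equivalence classification for cluster-tilted algebras of type $A_n$}, J. Algebra 319 (2008), 2723--2738.

\bibitem[Bu]{Bu} R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem[CCS]{CCS} P. Caldero, F. Chapoton and R. Schiffler, \emph{Quivers with relations and cluster tilted algebras}, Algebr. Represent. Theory 9 (2006), 359--376.

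\bibitem[CGL]{CGL} X. Chen, S. Geng and M. Lu, \emph{The singularity categories of the cluster-tilted algebras of Dynkin type}, arXiv:1404.4742.

\bibitem[GS]{GS} A. Garcia Elsener and R. Schiffler, \emph{On syzygies over $2$-Calabi--Yau tilted algebras}, arXiv:1601.03988.

\bibitem[Gu]{Gu} V. Gurvich, \emph{On cyclically orientable graphs}, Discrete Math. 308 (2008), 129--135.

\bibitem[Ha]{Ha} D. Happel, \emph{On Gorenstein algebras}, Progr. Math. 95, Birkh\"auser, 1991, 389--404.

\bibitem[Ka]{Ka} M. Kalck, \emph{Singularity categories of gentle algebras}, Bull. London Math. Soc. 47 (2015), 65--74.

\bibitem[KR]{KR} B. Keller and I. Reiten, \emph{Cluster-tilted algebras are Gorenstein and stably Calabi--Yau}, Adv. Math. 211 (2007), 123--151.

\bibitem[La]{La} S. Ladkani, \emph{Hochschild cohomology of the cluster-tilted algebras of finite representation type}, arXiv:1205.0799.

\bibitem[Lau]{Lau} O. A. Laudal, \emph{Noncommutative deformations of modules}, Homology Homotopy Appl. 4 (2002), 357--396.

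\bibitem[Lu1]{Lu1} M. Lu, \emph{Singularity categories of some $2$-CY-tilted algebras}, arXiv:1509.05511.

\bibitem[Lu2]{Lu2} M. Lu, \emph{Gorenstein properties of simple gluing algebras}, arXiv:1701.09074.

\bibitem[SS1]{SS1} R. Schiffler and K. Serhiyenko, \emph{A geometric model for syzygies over $2$-Calabi--Yau tilted algebras}, arXiv:2106.06496.

\bibitem[SS2]{SS2} R. Schiffler and K. Serhiyenko, \emph{A geometric model for syzygies over $2$-Calabi--Yau tilted algebras II}, arXiv:2110.09976.

\bibitem[Sp]{Sp} D. E. Speyer, \emph{Cyclically orientable graphs}, arXiv:math/0511233.

\bibitem[V]{V} D. F. Vatne, \emph{The mutation class of $D_n$ quivers}, Comm. Algebra 38 (2010), 1137--1146.

\bibitem[W]{W} G. V. Wilson, \emph{The Cartan map on categories of graded modules}, J. Algebra 85 (1983), 390--398.

\end{thebibliography}

\end{document}
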